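\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\W}[1]{\ensuremath{\mathsf{W}[#1]}}

\title{A Short Proof of the Dichotomy for \textsc{Steiner Multicut}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Steiner Multicut} problem asks whether deleting at most $k$ edges or nodes of a graph can disconnect each of $t$ given terminal sets. Bringmann, Hermelin, Mnich, and van Leeuwen classified its parameterized complexity. Most of the work in their dichotomy goes into one theorem: the edge deletion version is fixed-parameter tractable in $k+t$. The existing proofs of that theorem rest on randomized contractions, on treewidth reduction, or on unbreakable tree decompositions.

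We give a self-contained proof that uses only augmenting paths and the submodularity of cuts. Two short lemmas reduce the problem to the textbook branching for \textsc{Multiway Cut}. The algorithm is deterministic and takes time $(k+1)^{O(k+t)}\,n(n+m)$, which is no worse than any of the three earlier bounds. We also shorten the two main hardness reductions and go through the remaining, routine cases of the dichotomy.
\end{abstract}

\section{Introduction}

The theory of graph cuts begins with the augmenting paths of Ford and Fulkerson~\cite{FF}, which separate one pair of nodes optimally. Separating many pairs at once is the \textsc{Multicut} problem. It is $\mathsf{NP}$-hard, but fixed-parameter tractable in the size of the cut~\cite{BDT,MR}. This paper concerns a generalization, due to Klein et al.~\cite{KPRT}, in which the pairs are replaced by sets. We say that a set $S$ of edges or nodes \emph{cuts} $T\subseteq V(G)$ if some two distinct nodes of $T$ are not joined by a path in $G\setminus S$.

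\medskip
\noindent\fbox{\begin{minipage}{.96\linewidth}
\textsc{\{Edge, Node, Restricted Node\} Steiner Multicut}

\emph{Input:} An undirected graph $G=(V,E)$, a family $\cT=\{T_1,\dots,T_t\}$ of subsets of $V$, and an integer $k$.

\emph{Question:} Does some set of at most $k$ \{edges, nodes, non-terminal nodes\} cut every $T_i$?
\end{minipage}}
\medskip

We write $n=|V|$ and $m=|E|$, and $p$ denotes an upper bound on the sizes $|T_i|$. Instances with $k=0$ or with some $|T_i|\le1$ are trivial, so our algorithms assume $k\geq1$ and $|T_i|\ge2$.

Bringmann, Hermelin, Mnich, and van Leeuwen~\cite{BHML} determined the complexity of all three versions when each of $k$, $t$, $p$, and the treewidth $\tw(G)$ is a constant, a parameter, or unbounded. Table~\ref{tab} lists the cases from which their dichotomy follows.

\subsection{Our Contribution}

The dichotomy rests on three theorems of~\cite{BHML}. The first is by far the hardest, and it is our main subject. We state it with the running time that our proof gives.

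\begin{theorem}\label{thm:edge}
\textsc{Edge Steiner Multicut} can be solved deterministically in time $(k+1)^{O(k+t)}\,n(n+m)$. In particular, it is fixed-parameter tractable in $k+t$.
\end{theorem}

\begin{theorem}\label{thm:node}
With parameter $k+t$, both node deletion versions are \W1-hard.
\end{theorem}

\begin{theorem}\label{thm:tw}
With parameter $k$, all three versions are \W1-hard on instances with $p=3$ and $\tw(G)=2$.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{ll|ccc|l}
\toprule
constants & parameters & Edge & Node & Restr.\ Node & where\\
\midrule
--- & $k,t$ & FPT & \W1-h & \W1-h & Sect.~\ref{sec:edge}, \ref{sec:node}\\
$p=3$, $\tw=2$ & $k$ & \W1-h & \W1-h & \W1-h & Sect.~\ref{sec:tw}\\
\midrule
$k$, or $t\le2$ & --- & poly & poly & poly & Sect.~\ref{sec:easy}\\
$t=3$, $p=2$ & --- & NP-h & & NP-h & Sect.~\ref{sec:easy}\\
--- & $k,t,p$ & FPT & FPT & FPT & Sect.~\ref{sec:easy}\\
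$t$, or $p=2$ & $k$ & FPT & FPT & FPT & Sect.~\ref{sec:easy}\\
--- & $t,\tw$ & FPT & FPT & FPT & Sect.~\ref{sec:tw}\\
$\tw=1$ & $k$ & \W2-h & poly & \W2-h & Sect.~\ref{sec:trees}\\
$\tw=1$ & $k,p$ & FPT & poly & FPT & Sect.~\ref{sec:trees}\\
$\tw=1$, $p=2$ & --- & NP-h & & NP-h & \cite{CFR}\\
$\tw=2$, $p=2$ & --- & & NP-h & & \cite{CFR}\\
\bottomrule
\end{tabular}
\caption{The dichotomy of~\cite{BHML}. The first two rows are Theorems~\ref{thm:edge}--\ref{thm:tw}.}
\label{tab}
\end{table}

The obstacle in Theorem~\ref{thm:edge} is that a terminal set can be large, so we cannot afford to guess which two of its nodes are separated. We get around it in two steps.
\begin{itemize}
\item Suppose that an optimal solution leaves a component whose removal disconnects $G$. Then the optimum is the sum of the optima for two subfamilies of $\cT$, \emph{in the same graph} (Lemma~\ref{lem:split}). A table indexed by subfamilies handles this case.
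\item Otherwise, searches in residual graphs give $O(k^2)$ triples of nodes. For one of them, guessing the components of its nodes either reveals a separated pair or yields an augmenting path (Lemma~\ref{lem:progress}). The first outcome is needed at most $t$ times, and the second can occur at most $2k$ times.
\end{itemize}
What is left is an instance of \textsc{Multiway Cut}. The proof needs no graph decomposition, recursion on subgraphs, color coding, logic, or enumeration of important separators.

Our proofs of Theorems~\ref{thm:node} and~\ref{thm:tw} are streamlined variants of the reductions in~\cite{BHML}. The latter avoids their intermediate satisfiability problem and treats edges and nodes together. For the lower part of Table~\ref{tab} we recall the arguments of~\cite{BHML} and claim nothing new.

\subsection{Related Work}

We know of three earlier proofs of tractability in $k+t$. Two are in~\cite{BHML}. One uses randomized contractions~\cite{CCHPP} and takes time $2^{O(k^2t\log k)}n^4\log n$. The other combines important separators~\cite{Marx}, treewidth reduction~\cite{MOR}, and an algorithm for bounded treewidth; it takes time $n(n+m)$ times a double-exponential function of the parameters. The third, by Cygan et al.~\cite{Lean}, takes time $2^{O((k+t)\log(k+t))}n^{O(1)}$. It constructs a tree decomposition with unbreakable bags and runs a dynamic program with color coding over it. Faster constructions of such decompositions have since appeared; see~\cite{ALLS}.

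Several of our ingredients have precedents. The second proof in~\cite{BHML} already splits a solution into parts whose costs add, and it uses a table over subfamilies of $\cT$. The lower bound by isolating cuts and the uncrossing step in Lemma~\ref{lem:mwc} are due to Dahlhaus et al.~\cite{DJPSY}. Measuring the progress of a branching algorithm by flow values is standard for \textsc{Multiway Cut}~\cite{CLL,Xiao,CCF}. Lemma~\ref{lem:progress} is related in spirit to work on fault-tolerant reachability~\cite{BCR,LMSZ}, where extremal cuts select a few representatives from a large set. What we add is the observation that, after Lemma~\ref{lem:split}, the measure used for \textsc{Multiway Cut} also pays for finding the separated pairs.

\subsection{Organization}

The entire proof of Theorem~\ref{thm:edge} consists of the standard facts in Section~\ref{sec:flows} and the new argument in Section~\ref{sec:edge}. Sections~\ref{sec:tw} and~\ref{sec:node} prove Theorems~\ref{thm:tw} and~\ref{thm:node}. Section~\ref{sec:trees} deals with trees, and Section~\ref{sec:disc} has closing remarks.

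\section{Easy and Known Results}

\subsection{Flows and Multiway Cuts}\label{sec:flows}

For $A\subseteq V$, let $\delta(A)$ be the set of edges with exactly one end in $A$, and let $d(A)=|\delta(A)|$. Recall that $d$ is submodular: $d(A\cup B)+d(A\cap B)\le d(A)+d(B)$. For disjoint, possibly empty sets $X,Y\subseteq V$, an \emph{$(X,Y)$-set} is a set $A$ with $X\subseteq A\subseteq V\setminus Y$. Let $\lambda(X,Y)$ be the least value of $d(A)$ over these sets, and call $A$ \emph{minimum} if it attains this value. We use the max-flow min-cut theorem, with unit capacities, in the following form.

\begin{lemma}[\cite{FF}]\label{lem:flow}
A maximum flow from $X$ to $Y$ has value $\lambda(X,Y)$. An $(X,Y)$-set is minimum if and only if no arc of the residual graph of this flow leaves it.
\end{lemma}

In particular, the nodes that cannot reach $Y$ in the residual graph form a minimum $(X,Y)$-set that contains all others. In time $O(k(n+m))$, augmenting paths either give a maximum flow or show that $\lambda(X,Y)>2k$.

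A \emph{labeling} is a partial map $g$ from $V$ to $\{0,\dots,k\}$. Its \emph{cost} $c(g)$ is the number of edges whose ends carry two different labels. Let $X_j$ be the set of nodes with label $j$, let $Y_j$ be the set of all other labeled nodes, and put
\[
\Lambda(g)=\sum_{j=0}^k\lambda(X_j,Y_j).
\]
Labeling more nodes decreases neither the cost nor any term of this sum. A total labeling $f$ has $\Lambda(f)=\sum_j d(f^{-1}(j))=2c(f)$. Hence
\begin{equation}\label{eq:bound}
\Lambda(g)\le 2c(f)\qquad\text{for every total labeling $f$ that extends $g$.}
\end{equation}

Finding a cheapest total extension is the \textsc{Edge Multiway Cut} problem. Its tractability is well known~\cite{Marx,CLL,Xiao}; we include a proof to be self-contained.

\begin{lemma}\label{lem:mwc}
Let $G$ be connected and let $g$ be a nonempty labeling. In time $(k+1)^{O(k)}(n+m)$ one can find a cheapest total extension of $g$, or report that all of them cost more than $k$.
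\end{lemma}

\begin{proof}
We use a search tree and abandon a branch as soon as $\Lambda(g)>2k$ or $c(g)>k$, which is safe by~\eqref{eq:bound}.

For $j=0,\dots,k$ in turn, give label $j$ to all nodes of the largest minimum $(X_j,Y_j)$-set $F$. This preserves the optimum. Indeed, let $f$ be a total extension and $R=f^{-1}(j)$. Then $R\cap F$ is an $(X_j,Y_j)$-set, so $d(R\cap F)\ge d(F)$, and submodularity gives $d(R\cup F)\le d(R)$. Thus changing $f$ to $j$ on $F$ does not increase its cost. After this step $X_j$ is the only minimum $(X_j,Y_j)$-set, and this stays true when $Y_j$ grows.

If $g$ is now total, record it. Otherwise, choose an unlabeled node $v$ with a labeled neighbor, say of label $j$, and recurse on each of the $k+1$ labels for $v$. Label $j$ increases $\lambda(X_j,Y_j)$, and every other label increases $c(g)$. So the depth is at most $3k+1$. We return the cheapest recorded labeling, if there is one.
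\end{proof}

\subsection{Easy Cases of the Dichotomy}\label{sec:easy}

The following observations from~\cite{BHML} are not needed for Theorem~\ref{thm:edge}. For constant $k$, we can try all solutions. In the Node version we may assume $k<t$, since deleting one terminal per set is a solution. Guessing one pair per set gives at most $p^{2t}\le n^{2t}$ instances of \textsc{Multicut}, which is fixed-parameter tractable in $k$~\cite{BDT,MR} and polynomial for two pairs~\cite{YKCP}. The case $t=3$, $p=2$ contains \textsc{Edge Multiway Cut} with three terminals, which is $\mathsf{NP}$-hard~\cite{DJPSY}. For the Restricted Node version of this case, take the line graph and join each terminal to its incident edges.

Finally, the Node version reduces to the Restricted Node version: attach a new leaf to each terminal and let the leaf replace it in all terminal sets. This preserves $k$, $t$, $p$, and, if $G$ has an edge, the treewidth.

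\section{Tractability for Edge Deletion and Parameter $k+t$}\label{sec:edge}

We now prove Theorem~\ref{thm:edge}. First discard the terminal sets that are already cut by the empty set, and assume that some set remains. Then connect the components of $G$ by adding bridges. No path between two nodes of a remaining terminal set uses a new edge, so the answer is unchanged. From now on, $G$ is connected.

For $\cU\subseteq\cT$, let $\opt(\cU)$ be the least size of an edge set that cuts every member of $\cU$. Taking the union of two solutions shows that
\begin{equation}\label{eq:subadd}
\opt(\cU_1\cup\cU_2)\le\opt(\cU_1)+\opt(\cU_2).
\end{equation}
A labeling \emph{splits} $T$ if two nodes of $T$ carry different labels. If a total labeling splits every member of $\cU$, then the edges counted by its cost form a solution for $\cU$. We call a total labeling $f$ \emph{solid} if $G\setminus f^{-1}(j)$ is connected for every label $j$.

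Our first lemma shows that it suffices to search for solid labelings.

\begin{lemma}\label{lem:split}
Let $\emptyset\ne\cU\subseteq\cT$ and $\opt(\cU)\le k$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] some solid labeling of cost $\opt(\cU)$ splits every member of $\cU$;
\item[(b)] $\opt(\cU)=\opt(\cU_1)+\opt(\cU_2)$ for a partition of $\cU$ into nonempty families $\cU_1,\cU_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be an optimal solution for $\cU$. The graph $G\setminus S$ has at least two and at most $k+1$ components. Giving them distinct labels splits every member of $\cU$ at cost $\opt(\cU)$. If this labeling is solid, then (a) holds.

Otherwise, $G\setminus S$ has a component $R$ such that $V\setminus R$ can be partitioned into nonempty sets $A_1,A_2$ with no edge of $G$ between them. Let $S_i$ consist of the edges of $S$ with an end in $A_i$. Then $S_1$ and $S_2$ are disjoint. Both are nonempty, because $\emptyset\ne\delta(A_i)\subseteq\delta(R)\subseteq S$.

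Every $T\in\cU$ meets some component $C\neq R$ of $G\setminus S$ without being contained in it. This component lies within one set $A_i$. Then $\delta(C)\subseteq S_i$, so $S_i$ cuts $T$, and we put $T$ into $\cU_i$. Neither family is all of $\cU$, as $|S_i|<|S|$. Finally, $\opt(\cU_1)+\opt(\cU_2)\le|S_1|+|S_2|\le\opt(\cU)$, and (b) follows from~\eqref{eq:subadd}.
\end{proof}

The second lemma is the key step. It lets us make progress towards an unknown solid labeling, however large the terminal sets are.

\begin{lemma}\label{lem:progress}
Let $g$ be a labeling that uses at least two labels and has $\Lambda(g)\le2k$, and let $T\in\cT$. In time $O(k^2(n+m))$ one can list at most $2k(k+1)$ triples of nodes, not necessarily distinct, with the following property. If a solid labeling $f$ extends $g$ and splits $T$, then for some listed triple, extending $g$ by the values of $f$ on the triple gives a labeling $g'$ that splits $T$ or has $\Lambda(g')>\Lambda(g)$.
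\end{lemma}

\begin{proof}
Fix any $u\in T$, and do the following for each label $j$. Compute a maximum flow from $X_j$ to $Y_j$. By one search in its residual graph, find the set $D$ of nodes reachable from $X_j\cup T$, and for each $v\in D$ a node $w(v)\in X_j\cup T$ from which $v$ is reachable. Define $B\subseteq D$ as follows.
\begin{itemize}
\item If $D$ meets $Y_j$, let $B$ consist of one node of $D\cap Y_j$.
\item Otherwise, let $B$ consist of the nodes of $D$ with a neighbor outside $D$. Here $D$ is an $(X_j,Y_j)$-set that no residual arc leaves, so $|B|\le d(D)=\lambda(X_j,Y_j)\le2k$ by Lemma~\ref{lem:flow}.
\end{itemize}
List the triples $(u,v,w(v))$ for $v\in B$.

Now let $f$ be as in the statement. Consider the label $j=f(u)$ and the $(X_j,Y_j)$-set $R=f^{-1}(j)$. We claim that $B\not\subseteq R$. In the first case this holds because $B\subseteq Y_j$. In the second case, the graph $G\setminus R$ is connected because $f$ is solid. It contains a node of $T$ because $f$ splits $T$, and a node of $Y_j$ because $g$ uses two labels. A path between these nodes in $G\setminus R$ starts in $D$ and ends outside $D$, so it visits $B$. This proves the claim.

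Take $v\in B\setminus R$ and $w=w(v)$, and let $g'$ be the labeling obtained from the triple $(u,v,w)$.

If $w\notin R$, then $w\notin X_j$, so $w\in T$. Since $u\in T\cap R$, the labeling $g'$ splits $T$.

If $w\in R$, then $w\in X'_j$ and $v\in Y'_j$, where the primes refer to $g'$. Every $(X'_j,Y'_j)$-set is therefore an $(X_j,Y_j)$-set that is left by the residual path from $w$ to $v$. By Lemma~\ref{lem:flow}, it is not a minimum $(X_j,Y_j)$-set. Hence $\lambda(X'_j,Y'_j)>\lambda(X_j,Y_j)$, and so $\Lambda(g')>\Lambda(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Fix a node $x$. For each nonempty $\cU\subseteq\cT$, run the following search from every labeling $g$ that labels just $x$ and one other node, with different labels.
\begin{enumerate}
\item If $\Lambda(g)>2k$, abandon the branch.
\item If $g$ splits every member of $\cU$, apply Lemma~\ref{lem:mwc}, record the extension if one is found, and end the branch.
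\item Otherwise, choose $T\in\cU$ that $g$ does not split and apply Lemma~\ref{lem:progress}. For each listed triple, consider all extensions $g'$ of $g$ to that triple. Recurse on those that split $T$ or have $\Lambda(g')>\Lambda(g)$.
\end{enumerate}
Each recursive call increases the sum of $\Lambda(g)$ and the number of members of $\cU$ that $g$ splits. The depth is therefore at most $2k+t$.

Let $s(\cU)$ be the least cost of a recorded labeling, or $\infty$ if there is none. Recorded labelings split every member of $\cU$, so $s(\cU)\ge\opt(\cU)$. Equality holds in case~(a) of Lemma~\ref{lem:split}. To see this, let $f$ be the solid labeling from that case. It is not constant, so it extends one of the starting labelings. As long as $f$ extends $g$, Step~1 does not apply, by~\eqref{eq:bound}, and Step~3 recurses on some $g'$ that $f$ extends, by Lemma~\ref{lem:progress}. This branch ends in Step~2 and records a labeling of cost at most $c(f)=\opt(\cU)$.

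Next compute, in order of increasing $|\cU|$,
\[
\DP[\cU]=\min\Bigl\{\,s(\cU),\ \min_{\emptyset\ne\cU'\subsetneq\cU}\bigl(\DP[\cU']+\DP[\cU\setminus\cU']\bigr)\Bigr\}.
\]
By induction and~\eqref{eq:subadd}, we always have $\DP[\cU]\ge\opt(\cU)$. By induction and Lemma~\ref{lem:split}, equality holds whenever $\opt(\cU)\le k$. So the answer is ``yes'' exactly when $\DP[\cT]\le k$. Storing an edge set with each entry gives an optimal solution in that case.

There are at most $2^t(k+1)^2n$ searches. Each has depth at most $2k+t$, makes at most $2k(k+1)^4$ recursive calls per step, and spends time $(k+1)^{O(k)}\,t\,(n+m)$ per step. Filling the table takes $O(3^t)$ further operations. The total is $(k+1)^{O(k+t)}\,n(n+m)$.
\end{proof}

\section{Steiner Multicuts and Bounded Treewidth}\label{sec:tw}

To prove Theorem~\ref{thm:tw}, we keep the idea of~\cite{BHML} that terminal triples on parallel paths express not-all-equal constraints on thresholds. We use these constraints to encode equations with three terms. Adjacency is then tested with a Sidon set, a common device in such reductions (see, e.g.,~\cite{FKNS}).

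\begin{proof}[Proof of Theorem~\ref{thm:tw}]
By Section~\ref{sec:easy}, it suffices to treat the Edge and Node versions. We reduce from the \W1-hard problem of finding a clique of size $h\ge2$ in a simple graph $H$~\cite{DF}. Assume that $V(H)=\{1,\dots,N\}$ and $|E(H)|\ge2$. Put $\sigma(u)=u+3Nu^2$. The sum $\sigma(u)+\sigma(v)$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. Define
\begin{align*}
D_i&=\{\sigma(u):u\in V(H)\}&&(1\le i\le h),\\
D_{ij}&=\{-\sigma(u)-\sigma(v):uv\in E(H)\}&&(1\le i<j\le h),
\end{align*}
and let $q$ range over these $k=h+\binom h2$ indices. Then $H$ has a clique of size $h$ if and only if there are values $x_q\in D_q$ with $x_i+x_j+x_{ij}=0$ for all $i<j$.

Let $G$ consist of two nodes $y,z$ joined by $k$ internally disjoint paths $P_q$, so that $\tw(G)=2$. The \emph{items} of $P_q$ are its edges in the Edge version and its inner nodes in the Node version. The path $P_q$ has $|D_q|\geq2$ items, which we name by the elements of $D_q$ in increasing order from $y$ to $z$. In the Edge version, make $\{y,z\}$ a terminal set. In the Node version, make the first and last item of each path a terminal set. In both versions, a set of size at most $k$ cuts these terminal sets if and only if it consists of one item $x_q$ from each path.

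For an integer $a$, let $L_q(a)$ be the node of $P_q$ just before the first item that is at least $a$, or $z$ if there is no such item. Let $U_q(a)$ be the node just after the last item that is at most $a$, or $y$ if there is no such item. Once the items $x_q$ are deleted,
\begin{align*}
L_q(a)\text{ is in the component of }y&\iff x_q\ge a,\\
U_q(a)\text{ is in the component of }z&\iff x_q\le a.
\end{align*}
For all $i<j$, $a\in D_i$, and $b\in D_j$, add the terminal sets
\[
\{L_i(a),\,L_j(b),\,L_{ij}(1-a-b)\}\qquad\text{and}\qquad\{U_i(a),\,U_j(b),\,U_{ij}(-1-a-b)\}.
\]
The construction takes polynomial time.

Suppose that $x_i+x_j+x_{ij}=0$. Then the inequalities $x_i\ge a$, $x_j\ge b$, and $x_{ij}\ge1-a-b$ can neither all hold nor all fail. So the first set has a node in the component of $y$ and a node outside it, and is cut. Symmetrically, the second set is cut. Now suppose that the sum is not zero, and take $a=x_i$ and $b=x_j$. If the sum is positive, the first set lies in the component of $y$. If it is negative, the second set lies in the component of $z$. Thus all terminal sets are cut exactly when all the equations hold.
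\end{proof}

In contrast, all versions are fixed-parameter tractable in $t+\tw(G)$, as observed in~\cite{BHML}. A set $S$ cuts $T_i$ if and only if some node set $A$ contains some but not all of $T_i$, and each edge of $\delta(A)$ belongs to $S$ or has an end in $S$. So feasibility is expressed by a monadic second-order formula with $O(t)$ symbols and free set variable $S$. A smallest set that satisfies such a formula can be found in time that is fixed-parameter tractable in the formula length and the treewidth~\cite{ALS,Bod}.

\section{Hardness for Node Deletion and Parameter $k+t$}\label{sec:node}

As in~\cite{BHML}, we represent an edge by a node that becomes isolated when both ends of the edge are deleted.

\begin{proof}[Proof of Theorem~\ref{thm:node}]
By Section~\ref{sec:easy}, it suffices to treat the Node version. We reduce from \textsc{Multicolored Clique}, which is \W1-hard~\cite{FHRV}: given a graph $H$ properly colored with $k\ge3$ colors, find a clique of size $k$. Let $E_{ij}$ be the set of edges between colors $i$ and $j$. By adding isolated edges, we may assume $|E_{ij}|\ge2$.

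To build $G$, start with the complete graph on $V(H)$. For every edge $e$ of $H$ and every $\ell\in\{0,\dots,k\}$, add a node $e^\ell$ adjacent to the two ends of $e$. The terminal sets are $T_{ij}^\ell=\{e^\ell:e\in E_{ij}\}$, so $t=(k+1)\binom k2$.

Deleting a $k$-clique of $H$ isolates a node of every terminal set, and so is a solution. Conversely, let $S$ be a solution with $|S|\le k$, and choose $\ell$ such that $S$ contains no node $e^\ell$. Since $V(H)\setminus S$ is a clique of $G$, the set $T^\ell_{ij}$ is cut only if $S$ contains both ends of an edge of $E_{ij}$. This holds for all $i<j$. Hence $S$ has exactly one node of each color, and these nodes are pairwise adjacent in $H$.
\end{proof}

\section{Steiner Multicuts in Trees}\label{sec:trees}

The last cases follow the arguments of~\cite{BHML}. In a rooted tree, $S$ cuts $T$ if and only if it meets the smallest subtree $G_T$ that contains $T$. Choose $T$ so that the top node $r$ of $G_T$ is as deep as possible. If another subtree $G_{T'}$ contains an edge or node of $G_T$, then it contains the whole path from there up to $r$. So if a solution exists, some optimal one contains the first deletable element on one of the at most $p$ paths from $r$ to a node of $T$. We branch on this element and discard the sets that it cuts, which gives a search tree with at most $p^k$ leaves. In the Node version the only candidate is $r$, so the algorithm is polynomial.

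For hardness, take an instance $(U,\mathcal F,k)$ of \textsc{Hitting Set}, which is \W2-hard~\cite{DF}. Form the star with center $r$ and leaf set $U$, with a terminal set $F\cup\{r\}$ for each $F\in\mathcal F$. Solutions of the Edge version correspond exactly to hitting sets. Subdividing every edge gives the same result for the Restricted Node version.

\section{Discussion}\label{sec:disc}

The proof points to the difference between edge and node deletion. In Lemma~\ref{lem:split} the two costs add because no edge touches both $A_1$ and $A_2$. A deleted node can border many components at once, and the reduction of Section~\ref{sec:node} exploits this.

We chose the branching rules for simplicity and did not optimize the constant in the exponent. The factor $\log k$ in the exponent comes from choosing among $k^{O(1)}$ triples and labels at each step. We do not know whether it can be avoided.

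\end{document}
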